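# Families of properly embedded minimal surfaces in $\mathbb R^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a connected open oriented surface with a continuous family $\{J_b\}_{b\in B}$ of complex structures of local Hölder class $C^\alpha$, where $B$ is an arbitrary topological space. For every $n\ge5$ we construct a continuous family of proper $J_b$-conformal minimal embeddings $X\hookrightarrow\mathbb R^n$ with prescribed fluxes. Alarcón and Forstnerič obtained families of proper immersions in $\mathbb R^3$ over compact Euclidean neighbourhood retracts and asked about embeddings. Our result shows that the target dimension need not grow with the parameter space.

## 1. Introduction

This paper shows that properly embedded minimal surfaces in $\mathbb R^5$ can be chosen to depend continuously on their complex structure and flux.

Alarcón and López [AL] proved that every open Riemann surface admits a proper conformal minimal immersion in $\mathbb R^3$. Alarcón, Forstnerič and López [AFL1] obtained proper conformal minimal embeddings in $\mathbb R^n$, $n\ge5$, by a general position argument. Forstnerič [F] began the study of such problems for varying complex structures, and Drinovec Drnovšek and Kališnik [DK] constructed families of proper holomorphic maps to $\mathbb C^2$ over metrizable spaces.

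The closest work is [AF2, Theorem 1.1]. There Alarcón and Forstnerič construct families of proper conformal minimal immersions in $\mathbb R^3$ with prescribed flux, over a compact Euclidean neighbourhood retract. They ask whether the embedding theorem of [AFL1] has a version for families, and suggest that transversality might give one over a smooth parameter manifold if the target dimension is large.

Throughout, $X$ is a connected, open, oriented, second countable smooth surface and $0<\alpha<1$. Complex structures on $X$ induce the given orientation and are locally of class $C^\alpha$. Families of them are continuous in the $C^\alpha_{\rm loc}$ topology.

**Theorem 1.1.** *Let $B$ be a topological space, $\{J_b\}_{b\in B}$ a continuous family of complex structures on $X$, and $\mathcal F_b:H_1(X,\mathbb Z)\to\mathbb R^n$, $n\ge5$, a continuous family of homomorphisms. There is a continuous map $u:B\times X\to\mathbb R^n$ such that every $u_b=u(b,\cdot)$ is a proper $J_b$-conformal minimal embedding with flux $\mathcal F_b$. Moreover, $(u_{b,1},u_{b,2},u_{b,3})(p)\to\infty$ as $p$ leaves the compact subsets of $X$, uniformly in $b$.*

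Here an immersion $u$ is conformal and minimal if it is harmonic and $\sum_i(\partial u_i)^2=0$. The flux of a harmonic map is the homomorphism $C\mapsto\oint_Cd^cu$, where $d^c=i(\bar\partial-\partial)$. Taking $\mathcal F_b=0$ and adding the harmonic conjugates, normalized at a point, gives the following.

**Corollary 1.2.** *For $B$, $\{J_b\}$ and $n$ as above, there is a continuous family of proper $J_b$-holomorphic null embeddings $X\hookrightarrow\mathbb C^n$ whose real parts are also proper embeddings.*

General position does not give Theorem 1.1. The equation $u_b(p)=u_b(q)$ imposes $n$ conditions on $\dim B+4$ variables, so that method needs $n\ge\dim B+5$. In Theorem 1.1, $B$ may be the space of all complex structures on $X$.

The proof has two parts. We first construct proper harmonic maps to $\mathbb R^3$ whose self-intersections avoid, at every stage of an exhaustion, a graph cutting the new part of the surface into discs. The main new step is a choice of oscillating Dirichlet data which embed the boundary of each domain in the boundary of a wedge. We then add two coordinates which make the map conformal and separate the self-intersections inside the discs.

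Several tools come from earlier work. Making a coordinate large on discs by Runge's theorem is from [AL], and partitions of unity in the parameter are used as in [F, DK]. Moving a boundary point to an extreme position is an idea of [FW]. The completion of $n-2$ given harmonic coordinates to a minimal surface is due to Alarcón, Fernández and López [AFeL]. We carry it out with the López–Ros deformation [LR], period dominating sprays and convex integration, as in [ALa, AF2].

Theorem 1.1 fails for $n=3$, because a properly embedded simply connected minimal surface in $\mathbb R^3$ is conformally $\mathbb C$ [MR]. We do not settle the case $n=4$, which for a single surface was posed as [AFL1, Problem 1.3]. Nor do we obtain families of null embeddings in $\mathbb C^3$ or $\mathbb C^4$ (see [AF1] for a single surface), or a proper projection to a plane as in [AF2].

## 2. Preliminaries

### 2.1. Families

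The space of all pairs $(J,\mathcal F)$ is metrizable, and it is path connected by convex interpolation of Riemannian metrics. Every family is pulled back from it. **We therefore assume that $B$ is connected and metrizable.**

We mostly suppress $b$. Functions and constants depend continuously on $b$ unless they are said to be fixed. Auxiliary arcs and domains are images of fixed ones under continuous families of smooth diffeomorphisms. A harmonic function has *the right flux* if its flux is the restriction of the relevant component of $\mathcal F_b$. We write $bL$ for the boundary of a domain $L$.

Partitions of unity give the following principle.

**(G)** If the solutions of a problem form a convex set for each $b$, and continuous families of solutions exist locally on $B$, then one exists on all of $B$.

In particular, a constant which must be sufficiently large or small, locally uniformly in $b$, can be chosen continuously. Note also that a strict inequality on a compact set is an open condition in $b$ if the set varies upper semicontinuously.

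### 2.2. Harmonic functions

Let $L\subset X$ be a fixed connected, smoothly bounded, compact Runge domain. The equation $d(dh\circ J_b)=0$ is elliptic in divergence form with $C^\alpha$ coefficients. By [GT, Section 8.11], the harmonic extension operator
$$P=P_b:C^{1,\alpha}(bL)\to C^{1,\alpha}(L)$$
is bounded and depends continuously on $b$ in norm. Holomorphic charts, including half-disc charts at $bL$, are $C^{1,\alpha}$ diffeomorphisms. Thus Schwarz reflection and the Hopf lemma are available.

For a single complex structure we use the classical theorems in [AFL2, Chapter 1]. Every homomorphism $H_1(X,\mathbb Z)\to\mathbb R$ is the flux of a harmonic function, and two such functions differ by the real part of a holomorphic one. Mergelyan's theorem therefore takes the following form.

**(M)** Let $h\in C^1(L)$ be harmonic with the right flux. Attach finitely many disjoint arcs transversely to $L$, each at one endpoint, and extend $dh$ to a continuous section of $T^*X$ along them. Then $h$ and this section can be approximated uniformly by a harmonic function on $X$ with the right flux and by its differential. The differential can be matched at the free endpoints.

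**Lemma 2.1.** *Fix $b$. Let $E\subset L$ be a compact set containing no component of $bL$, and let $\mathcal G\subset C_c^\infty(bL\setminus E)$ be a linear subspace. Assume that every component of $bL\setminus E$ has a compact subarc containing infinitely many disjoint nondegenerate arcs whose characteristic functions are bounded almost everywhere limits of sequences in $\mathcal G$. Then:*

*(a) If $f\in C^{1,\alpha}(bL)$ vanishes near $E\cap bL$, then $Pf$ is a uniform limit on $E$ of functions $Pg$ with $g\in\mathcal G$.*

*(b) Every homomorphism $H_1(L,\mathbb Z)\to\mathbb R$ is the flux of some $Pg$ with $g\in\mathcal G$.*

*Proof.* Let $\mu$ be a real measure on $E$ annihilating $P\mathcal G$. Integrating the Poisson kernel against $\mu|_{\mathring L}$ gives an integrable function $k$ on $bL$ such that $\int Pf\,d\mu=\int_{bL}fk$ whenever $f$ vanishes on $E\cap bL$. By reflection of the Green function, $k$ is real analytic on $bL\setminus E$ in a conformal boundary parameter.

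The integral of $k$ over each of the given arcs vanishes. Hence its zeros accumulate in every component of $bL\setminus E$, and $k=0$ there. The Hahn–Banach theorem gives (a).

Applying (a) with $E$ replaced by a slightly smaller copy of $L$ shows that the fluxes in (b) form a dense subspace of a finite dimensional space. ∎

For example, one may take $E=\varnothing$ and let $\mathcal G$ consist of the smooth functions supported in given arcs, at least one on each component of $bL$.

**Lemma 2.2.** *Consider a condition on a harmonic function $h$ on $L$ with the right flux, or on a holomorphic function $h$ on $L$. Suppose that it is convex in $h$, open in $(b,h)\in B\times C^1(L)$, and has a $C^{1,\alpha}$ solution for each $b$. Then it has a continuous family of solutions.*

*Proof.* Keep the boundary values of a solution at $b_0$ and apply $P_b$. By Lemma 2.1(b), the flux can be corrected by adding boundary data from a finite dimensional subspace of $\mathcal G$, depending continuously on $b$ and vanishing at $b_0$. For a holomorphic function, do this with its real part and flux zero. Now apply (G). ∎

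**Lemma 2.3.** *Let $b_k\to b$. Suppose that $f_k\in C^{1,\alpha}(bL)$ are uniformly bounded, converge weakly to $f\in C^{1,\alpha}(bL)$, and converge in $C^{1,\alpha}$ on an open set $V\subset bL$. Then $P_{b_k}f_k\to P_bf$ in $C^1$ on compact subsets of $\mathring L\cup V$.*

*Proof.* The maximum principle and the local Schauder estimates give relative compactness. For a test $2$-form $\psi$ in $\mathring L$, solve $dd^c_{J_{b_k}}w_k=\psi$ with $w_k|_{bL}=0$. The $w_k$ converge in $C^1(L)$ to the solution for $J_b$. Green's formula $\int_L(P_{b_k}f_k)\psi=\int_{bL}f_k\,d^c_{J_{b_k}}w_k$ identifies the limit. ∎

### 2.3. A convex integration lemma

The following is an explicit instance of Gromov's one-dimensional lemma [G]. All data depend continuously on $b$.

**Lemma 2.4.** *Let $f_1,f_2:[0,1]\to\mathbb C$ be continuous, with neither identically zero for any $b$. Given $w_1,w_2\in\mathbb C$ and $\epsilon>0$, there is a continuous $\varphi:[0,1]\to\mathbb C$ with prescribed endpoint values such that*
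$$\Big|\int_0^1e^{\varphi}f_1-w_1\Big|<\epsilon,\qquad \Big|\int_0^1e^{-\varphi}f_2-w_2\Big|<\epsilon .$$

*Proof.* Put $U_k=w_k\bar f_k/\int|f_k|^2$. For large $R$, the four functions $2U_1\pm R$ and $(2U_2\pm R)^{-1}$ have continuous logarithms $\varphi_1,\dots,\varphi_4$, and
$$\tfrac14\sum e^{\varphi_l}=U_1+O(1/R),\qquad \tfrac14\sum e^{-\varphi_l}=U_2+O(1/R).$$
Take a $1$-periodic partition of unity $\psi_1,\dots,\psi_4$, each member equal to $1$ on nearly a quarter of the period. For large $\lambda$, the function $\varphi(r)=\sum\psi_l(\lambda r)\varphi_l(r)$ satisfies both inequalities. Adjust the endpoint values on two short intervals. All estimates are locally uniform in $b$. ∎

## 3. Proof of Theorem 1.1

### 3.1. Preparations

Let $v$ be a $C^1$ map from a compact domain $L$ to a Euclidean space. A point $p\in L$ is *simple* for $v$ if $dv_p$ is injective and $v^{-1}(v(p))=\{p\}$. This condition is open in $(v,p)\in C^1(L)\times L$.

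Fix an exhaustion $L_1\Subset L_2\Subset\cdots$ of $X$ by connected, smoothly bounded, compact Runge domains with the following properties, and put $L_0=\varnothing$.

- $L_1$ is a disc.
- The components of $L_{j+1}\setminus\mathring L_j$ are annuli and at most one pair of pants. Each meets both $bL_j$ and $bL_{j+1}$.
- If the pair of pants has two circles in $bL_j$, then both belong to the pair of pants of the preceding step.

To obtain it, start with a canonical exhaustion [AS], in which each new component is attached along one circle. Decompose these components into annuli, pairs of pants and twice-holed tori. Add each torus in two consecutive steps, first splitting a circle and then merging the two new circles.

A *marking* of $L_j$ is a set $M\subset bL_j$ with one point on each circle, except that it has two points on a circle which splits in $L_{j+1}$. Thus the next pair of pants, if there is one, contains exactly two points of $M$.

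A *skeleton* at level $j$ is a set
$$\Gamma=bK\cup\gamma\cup bL_{j+1}.$$
Here $K\supset L_{j-1}$ is obtained from $L_j$ by removing a boundary collar. The set $\gamma$ consists of disjoint arcs from $bK$ to $bL_{j+1}$, one through each marked point and transverse to $bK$, $bL_j$ and $bL_{j+1}$. We require that $\gamma$ reach every circle of $bL_{j+1}$. The components of $\mathring L_{j+1}\setminus(K\cup\gamma)$ are then open discs, which we call *cells*.

**Definition 3.1.** A harmonic map $v=(x,y,t):L_j\to\mathbb R^3$ of class $C^{1,\alpha}$ is in *wedge position*, with constants $c_1,c_2$ and marking $M$, if the following hold.

- **(W1)** $x$ and $y$ are nonconstant, and $\min\{x+c_1,y+c_2\}=0$ on $bL_j$.
- **(W2)** $v|_{bL_j}$ is an embedding.
- **(W3)** $x|_{bL_j}$ attains its maximum exactly on $M$.
- **(W4)** The derivative of $t$ along the oriented boundary has the same sign at all points of $M$. If two points of $M$ lie on the next pair of pants, then no value of $t|_M$ lies strictly between their $t$-values.

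By the maximum principle, $v$ maps $\mathring L_j$ into the open wedge $\{x>-c_1,\ y>-c_2\}$. Together with (W2) and the Hopf lemma, this shows that **every point of $bL_j$ is simple**.

Near a point $p\in M$ we have $y=-c_2$ on $bL_j$. Both $dx_p$ and $dy_p$ vanish on $T_pbL_j$, so $dt_p$ does not. The outward derivative of $y$ is negative, so $(y,t)$ is a local diffeomorphism at $p$. Finally, $t|_M$ is injective because $(x,y)$ is constant on $M$.

### 3.2. Outline of the proof

The theorem follows from two propositions, both understood for continuous families.

**Proposition 3.2.** *Let $v=(x,y,t):L_j\to\mathbb R^3$ have the right flux and be in wedge position with constants $c_1,c_2\ge j$. Given $\epsilon>0$, there are a skeleton $\Gamma$ at level $j$ and a harmonic map $v'=(x',y',t'):L_{j+1}\to\mathbb R^3$ with the right flux such that:*

*(a) $\|v'-v\|_{C^1(L_j)}<\epsilon$;*

*(b) $(y',x',t')$ is in wedge position with constants $\ge j+1$;*

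*(c) every point of $\Gamma$ is simple for $v'$;*

*(d) $|v'|>j-1$ on $L_{j+1}\setminus\mathring L_j$.*

**Proposition 3.3.** *Let $v:X\to\mathbb R^{n-2}$ be harmonic with the right flux, and assume that $Q=\sum(\partial v_i)^2\not\equiv0$ for every $b$. Suppose that for each $j$ there is a skeleton at level $j$ whose points are simple for $v|_{L_{j+1}}$. Then there is $Y:X\to\mathbb C=\mathbb R^2$ such that $(v,Y)$ is an injective conformal minimal immersion with flux $\mathcal F$.*

*Proof of Theorem 1.1.* By (M), Lemma 2.2 and exhaustion, choose harmonic functions $v_4,\dots,v_{n-2}$ on $X$ with the right flux. (This step is void if $n=5$.)

Fix a smooth embedded curve $(s,\tau):bL_1\to\mathbb R^2$ such that $s^\pm=\max\{\pm s,0\}$ are smooth and nonconstant, the maximum set of $s$ is a marking, and the derivative of $\tau$ has one sign on that set. For $R>0$, the map
$$(Ps^+-1,\ Ps^--1,\ R\,P\tau)$$
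is in wedge position on $L_1$. For large $R$, the differential $Q$ formed from this map and $v_4,\dots,v_{n-2}$ is not identically zero.

Apply Proposition 3.2 inductively, exchanging the roles of the first two coordinates at each step. Conditions (c), (d) and $Q\not\equiv0$ are $C^1$-open, locally uniformly in $b$. If the functions $\epsilon$ decrease fast enough, the maps therefore converge to a continuous family of harmonic maps $X\to\mathbb R^3$ with the right flux which retains all these conditions. By (d), the limit tends to infinity uniformly in $b$.

Append $v_4,\dots,v_{n-2}$ and apply Proposition 3.3. The resulting maps are proper injective immersions, hence embeddings. ∎

### 3.3. The induction: proof of Proposition 3.2

Write $L=L_j$, $L'=L_{j+1}$ and $M=\{p_i\}$. From now on, $P$ denotes harmonic extension to $L'$.

Choose disjoint bounded open intervals $I_i\ni t(p_i)$. Choose closed half-disc neighbourhoods $N_i$ of $p_i$ in $L$ such that $(y,t)$ embeds $N_i$, $t(N_i)\subset I_i$, and $y=-c_2$ on $\beta_i=N_i\cap bL$. Put $N=\bigcup N_i$. By (W3) and the maximum principle, there is a number $d$ with
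$$x<d\ \text{ on }\overline{L\setminus N},\qquad x>d\ \text{ on }M.$$

Choose a skeleton whose arc $\gamma_i$ passes through $p_i$ and is oriented towards a fixed endpoint $q_i\in bL'$. Let $\gamma_i^+=\gamma_i\setminus\mathring L$. Take the collar so thin that all points of $\overline{L\setminus K}$ are simple for $v$ and $\gamma_i\cap L\subset N_i\cap\{x>d\}$. Choose $\kappa\in(0,1)$ such that $(x,y)(K)$ lies in the interior of
$$\Lambda=\{(x,y)\in\mathbb R^2:\ x+c_1\ge\kappa,\ y+c_2\ge\kappa\}.$$
By (W1), $(x,y)(bL)$ misses $\Lambda$. All approximations on $L$ below are in the $C^1$ norm. We take them close enough to give (a) and to preserve the open conditions just listed.

The points $q_i$ divide $bL'$ into open arcs, which we call *gaps*. Fix a nondegenerate compact arc in each gap, and let $A$ be their union.

**Step 1: making the points $q_i$ extreme.** We find a harmonic function $y^0$ on $L'$ with the right flux, approximating $y$ on $L$, and a constant $c_2'\ge c_2+1$ such that
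$$dy^0(\dot\gamma_i)<0\quad\text{on }\gamma_i^+, \tag{1}$$
$$y^0\ge-c_2'\ \text{ on }bL',\ \text{ strictly on }A,\ \text{ with equality near each }q_i. \tag{2}$$

These conditions are convex in $(y^0,c_2')$. A solution at $b_0$ extends to nearby $b$ by keeping its boundary values and correcting the flux with data supported in $A$. By (G), it suffices to treat a single $b$. The neighbourhoods in (2) are then locally uniform in $b$.

By (M), take $y_*$ with the right flux which approximates $y$, satisfies (1), and has $dy_*=0$ on $T_{q_i}bL'$. Let $c_2'>\max\{c_2+1,\max_{L'}|y_*|\}$. At $q_i$ choose a holomorphic chart $\zeta$ of $L'$ onto $\{|\zeta|\le1,\ \Re\zeta\ge0\}$ with $\zeta(q_i)=0$. Let $\varrho\in C_c^\infty(\mathbb R)$ be even, equal to $1$ near $0$, and nonincreasing on $\mathbb R_+$. For small $\delta>0$, put $\varrho_i=\varrho(\Im\zeta/\delta)$ on $bL'$, extended by zero, and
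$$y^0=y_*-\sum_iP\big[\varrho_i\,(y_*+c_2')\big].$$

Then (2) holds. As $\delta\to0$, the functions $\varrho_i\,(y_*-y_*(q_i))$ tend to zero in $C^{1,\alpha/2}(bL')$. Hence, in $C^1(L')$,
$$y^0=y_*-\sum_i(y_*(q_i)+c_2')\,P\varrho_i+o(1).$$
By Lemma 2.3, $P\varrho_i\to0$ in $C^1$ away from $q_i$. To prove (1), it remains to show that $d(P\varrho_i)(\dot\gamma_i)\ge-o(1)$ near $q_i$.

Let $H$ be the Poisson integral of $\varrho$ in the right half-plane. The difference $P\varrho_i-H(\zeta/\delta)$ vanishes on the diameter of the half-disc and tends to zero on the semicircle. By reflection, it tends to zero in $C^1$ near $q_i$.

The holomorphic function $G=-2\zeta H_\zeta$ is real on the positive axis. Its real part is the Poisson integral of $-s\varrho'(s)\ge0$, and so is positive. The Schwarz–Pick lemma gives $|\arg G(\zeta)|\le|\arg\zeta|$. Parametrize $\gamma_i$ by its length $r$ measured from $q_i$. Then
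$$\frac{d}{dr}H(\zeta(r)/\delta)=-\Re\Big(G(\zeta(r)/\delta)\,\frac{\zeta'(r)}{\zeta(r)}\Big).$$
As $r\to0$ we have $\arg(\zeta'/\zeta)\to0$, while $|\arg\zeta|$ stays away from $\pi/2$ by transversality. The derivative is therefore negative on an interval $0<r<r_0$ independent of $\delta$. So $H(\zeta/\delta)$ increases towards $q_i$, which proves (1) for small $\delta$.

The flux error tends to zero with $\delta$. We remove it by small data supported in $A$.

**Step 2: embedded strips.** Choose in advance a constant $C$ with $|dt(\dot\gamma_i)|<C|dy(\dot\gamma_i)|$ at each $p_i$. There is a harmonic function $t^0$ on $L'$ with the right flux, approximating $t$ on $L$, such that along $\gamma_i^+$:

- $t^0\in I_i$;
- $dy^0\wedge dt^0$ has the sign of $dy\wedge dt$ at $p_i$;
- $|dt^0(\dot\gamma_i)|<C|dy^0(\dot\gamma_i)|$.

Indeed, for a single $b$, extend $dt$ along $\gamma_i^+$ subject to the last two conditions, so that it annihilates $\dot\gamma_i$ outside a very short initial piece. Then apply (M) and Lemma 2.2.

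The map $(y^0,t^0)$ is immersive along $N\cup\gamma$, and we claim that it is injective there. Different indices $i$ are separated by the intervals $I_i$, and the map is injective on $N_i$ and on $\gamma_i^+$. Let $\Delta$ denote increments from $p_i$. On $\gamma_i^+$ we have
$$\Delta y^0\le-|\Delta(y^0,t^0)|/(1+C).$$
On $N_i$ we have $\Delta y\ge0$, and $(y,t)$ is bi-Lipschitz. A close enough $C^1$ approximation thus gives
$$\Delta y^0\ge-|\Delta(y^0,t^0)|/(2+2C)\quad\text{on }N_i.$$
So the two images meet only at the image of $p_i$, which proves the claim.

Let $S_i\subset L'\setminus\mathring L$ be a closed disc containing $\gamma_i^+$, bounded by $\beta_i$, a short arc of $bL'$ around $q_i$, and two arcs which we call its *sides*. The sides are disjoint from $\gamma_i$ and transverse to $bL$ and $bL'$. Put $S=\bigcup S_i$. Taking $S_i$ in a thin neighbourhood of $\beta_i\cup\gamma_i^+$, we ensure that:

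- $(y^0,t^0)$ embeds $N\cup S$, and $t^0(S_i)\subset I_i$;
- $y^0+c_2<\kappa$ on $S$;
- $y^0=-c_2'$ on a neighbourhood of $S\cap bL'$ in $bL'$.

By (W4) and the sign condition on $dy^0\wedge dt^0$, the derivative of $t^0$ along $bL'$ has one sign on all of $S\cap bL'$. Reversing the orientation of all circles of $bL'$ if necessary, we assume that it is positive.

The sides begin at points where $x<d$. By (M) and Lemma 2.2, there is a harmonic function $x^0$ on $L'$ with the right flux, approximating $x$ on $L$, with
$$x^0>d\ \text{ on }\gamma,\qquad x^0<d\ \text{ on the sides of }S.$$
Choose $c_1'\ge c_1+1$ such that $x^0+c_1'>0$ on $L'$.

**Step 3: moving the boundary onto a wedge.** We distinguish one gap on each circle of $bL'$. If the circle contains two points $q_i,q_k$, with $I_i$ below $I_k$, we take the gap running from $q_k$ to $q_i$. This choice is independent of $b$, since $B$ is connected.

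Fix smooth $1$-periodic functions $m_1,m_2\ge0$ of mean $1$, with disjoint supports, vanishing on $[-\frac14,\frac14]$. For each gap fix a smooth *profile* $e:\mathbb R\to[0,3]$ supported in $(-\frac14,\frac14)$, subject to the following.

- **(E1)** For infinitely many $a\in(1,2)$, the set $e^{-1}(a)$ is the union of a nondegenerate interval and a finite set, while every other profile takes the value $a$ only finitely often.
- **(E2)** On an undistinguished gap, $e<2$. On a distinguished gap, $\{e\ge2\}$ is an interval at whose endpoints $e'\ne0$, and $e^{-1}(3)$ has as many points as a marking of $L'$ has on that circle.

For (E1), let each profile rise along a smooth staircase with infinitely many steps, using different heights for different gaps.

On each gap let $\theta$ be a fixed smooth parameter vanishing at an interior point of $A$. Choose a smooth $\chi:bL'\to[0,1]$ which vanishes near $S\cap bL'$ and equals $1$ wherever $y^0>-c_2'$. Let $\sigma_\lambda\ge0$ be a sum of smooth bumps of width $1/\lambda$, with maximum $1$ attained at each $q_i$. With $f_1=x^0+c_1'$ and $f_2=y^0+c_2'$, define on $bL'$
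$$F_1=(1-\chi)f_1+m_1(\lambda\theta)(\chi f_1+h_1)+R\,\sigma_\lambda,$$
$$F_2=m_2(\lambda\theta)(f_2+h_2)+R\,e(\lambda\theta),$$
and put
$$x'=PF_1-c_1',\qquad y'=PF_2-c_2'.$$
Here $h_1,h_2$ are flux corrections supported in $A$. The constant $R$ is independent of $\lambda$, and exceeds the sum of the other terms in each $F_k$ whenever $|h_k|\le1$.

For $h_k=0$, the functions $F_k$ are bounded and converge weakly to $f_k$ as $\lambda\to\infty$. By Lemma 2.3, the flux errors tend to zero. By Lemma 2.1(b) and (G), there are smooth functions $g_l$ supported in $A$ such that the fluxes of $Pg_l$ form a fixed basis of $\operatorname{Hom}(H_1(L',\mathbb Z),\mathbb R)$. The fluxes of $P[m_k(\lambda\theta)g_l]$ converge to this basis. For large $\lambda$ there are thus unique linear combinations $h_k$ of the $g_l$ giving $x'$ and $y'$ the right flux, and $h_k\to0$.

For large $\lambda$ we have $F_1,F_2\ge0$ and $F_1F_2=0$. So $x'$ and $y'$ satisfy (W1) with constants $c_1',c_2'$.

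By Lemma 2.3, $y'\to y^0$ and $x'-R\,P\sigma_\lambda\to x^0$ in $C^1$ near $L\cup S$. Moreover, $P\sigma_\lambda\ge0$, and it tends to zero in $C^1$ away from the $q_i$. Since the lemma allows $b_k\to b$, we can choose $\lambda=\lambda(b)$ so large that $W=(x',y')$ has the following properties.

1. $(y',t^0)$ embeds $N\cup S$.
2. $x'>d$ on $\gamma$, while $x'<d$ on $\overline{L\setminus N}$ and on the sides of $S$.
3. $W(K)\subset\Lambda$ and $W(bL\cup S)\cap\Lambda=\varnothing$.
4. $x'(q_i)>R-c_1'$ for every $i$, while $x'<R-c_1'$ on $\overline{bL'\setminus S}$.

Let $\Omega$ be the closure of $L'\setminus(L\cup S)$, a union of disjoint closed discs. Put
$$Z=\{p\in\Omega:\ W(p)\in\Lambda\cup W(\gamma)\}.$$
This compact set is upper semicontinuous in $b$. The key fact is
$$Z\cap b\Omega=\varnothing. \tag{3}$$
Indeed, on $b\Omega\cap bL$ and on the sides, this follows from properties 2 and 3. The rest of $b\Omega$ lies in $\overline{bL'\setminus S}$, which $W$ maps into the boundary of the new wedge. That boundary misses $\Lambda$ and meets $W(\gamma)$ only at the points $W(q_i)$. These are excluded by property 4.

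**Step 4: the third coordinate.** Call $\{e(\lambda\theta)\ge2\}$ the *top arc* of its circle. We seek $t'$ in the form
$$t'=P\big[\tau+g(e(\lambda\theta))\big],\qquad \tau\in C^{1,\alpha}(bL'),\quad g\in C_c^\infty((1,2)),$$
subject to the following conditions.

- **(T1)** The derivative of $\tau$ is negative in the interior of each top arc and positive off the top arcs.
- **(T2)** On each circle, $\tau$ takes values in the convex hull of those $I_i$ for which $q_i$ lies on that circle.
- **(T3)** $t'$ has the right flux and is as close as desired to $t^0$ in $C^1(L\cup S)$.
- **(T4)** $t'>j+\max_{L\cup S}|t^0|$ on $Z$.

By (W4), the convex hulls in (T2) are pairwise disjoint.

First fix $b$. By (3), $Z$ lies in a union $D$ of closed discs, one in the interior of each component of $\Omega$. The set $L\cup S\cup D$ is Runge. Take a holomorphic function which is close to $0$ near $L\cup S$ and close to a large positive constant on $D$. Adding its real part to $t^0$ gives a function $t^1$ satisfying (T3) and (T4).

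On $S_i\cap bL'$, the function $t^1$ is increasing with values in $I_i$. By the choice of the distinguished gaps, there is a function $\tau$ satisfying (T1) and (T2) which equals $t^1$ near $S\cap bL'$ and is smooth near the top arcs.

Let $E$ be the union of a thin closed neighbourhood of $S$ in $L'$ and a slightly smaller copy of $L'$ whose interior contains $L\cup D$. Put
$$\mathcal G=\{g(e(\lambda\theta)):\ g\in C_c^\infty((1,2))\}.$$
Each component of $bL'\setminus E$ contains the support of one profile. Letting $g$ converge boundedly to the characteristic function of a value $a$ from (E1), we see that Lemma 2.1 applies.

Part (a) of that lemma, with $f=t^1-\tau$, gives functions $t'$ of the required form converging to $t^1$ uniformly on $E$. The differences $t'-t^1$ vanish on $bL'$ near $S$, so the convergence holds in $C^1(L\cup S)$ by reflection. The fluxes converge too, and part (b) makes them exact. This solves the problem for a single $b$.

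For nearby parameters, keep $g$, move $\tau$ along with the top arcs, and correct the flux within a finite dimensional space of functions $g$. Conditions (T1)–(T4) are convex in $(\tau,g)$, so (G) gives a continuous family.

**Verification.** Property (a) holds by construction.

*Proof of (b).* We have already checked (W1). The pair $(F_2,\tau)$ embeds $bL'$, for the following reasons. Different circles have disjoint $\tau$-ranges. On one circle, $\tau$ is injective on the top arc and on its complement, and these two sets are given by $F_2\ge2R$ and $F_2<2R$. At the two critical points of $\tau$, the derivative of $F_2$ is nonzero by (E2).

On $bL'$ we have $F_2=y'+c_2'$ and $t'=\tau+g(F_2/R)$. Hence $(y',t')$ embeds $bL'$, which gives (W2).

The maximum set of $y'|_{bL'}$ is $M'=\{e(\lambda\theta)=3\}$, a marking of $L'$. This is (W3). Near $M'$ in $bL'$ we have $t'=\tau$, so the sign condition in (W4) follows from (T1).

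If the next pair of pants splits a circle, its two marked points lie on that circle, and their $t'$-values are adjacent by (T2). If it merges two circles, these come from the present pair of pants. Their intervals $I_i$ are adjacent by (W4) for $v$, and (T2) again gives adjacency. This proves (W4).

*Proof of (c).* The points of $bL'$ are simple by (b). By (T3) and property 1, $(y',t')$ embeds $N\cup S$. Also, $\overline{L\setminus K}$ consists of simple points of $v'|_L$. Hence $v'$ is immersive along $bK\cup\gamma$.

Let $p\in bK\cup\gamma$ and $q\in L'\setminus\{p\}$. We check that $v'(p)\ne v'(q)$.

- If $p,q\in L$, then $p$ is simple for $v'|_L$.
- If $p\in\gamma$ and $q\in N\cup S$, then $(y',t')$ separates them.
- If $p\in\gamma$ and $q\in L\setminus N$, then $x'(q)<d<x'(p)$.
- If $p\in bK$ and $q\in S$, then $W(p)\in\Lambda$ and $W(q)\notin\Lambda$.
- If $q\in\Omega$ and $W(q)=W(p)$, then $q\in Z$, and $t'(q)>t'(p)$ by (T3) and (T4).

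These cases are exhaustive.

*Proof of (d).* At a point of $L'\setminus\mathring L$, either $W\notin\Lambda$, so that $\min\{x',y'\}<1-j$, or the point lies in $Z$, so that $t'>j$. ∎

### 3.4. The last two coordinates: proof of Proposition 3.3

For a nowhere vanishing holomorphic $1$-form $\omega$, put
$$\omega^*=-Q/\omega,\qquad Y=\text{const}+\int\omega+\overline{\int\omega^*}. \tag{4}$$
The function $Y$ is single valued and has the right flux precisely when, for all closed curves $C$,
$$\oint_C\omega=\tfrac i2\big(\mathcal F_{n-1}(C)+i\mathcal F_n(C)\big),\qquad \oint_C\omega^*=-\overline{\oint_C\omega}. \tag{5}$$
Here $\mathcal F_{n-1},\mathcal F_n$ are the last two components of $\mathcal F$. The map $(v,Y)$ is then harmonic, and it is conformal because
$$(\partial\Re Y)^2+(\partial\Im Y)^2=\omega\omega^*=-Q.$$

Fix a nowhere vanishing smooth vector field $\xi$ on $X$. We use only families of forms $\omega$ for which $\omega(\xi)$ has a jointly continuous logarithm. Such a family $\eta$ exists on every $L_j$. Indeed, for one $b$ take $G\,dz$, where $z:X\to\mathbb C$ is a holomorphic immersion [GN] and $G:X\to\mathbb C^*$ is holomorphic and homotopic to $1/dz(\xi)$. Extend $z$ and $G$ to nearby $b$ as in Lemma 2.2. The local logarithms differ by holomorphic functions, so they can be glued by (G).

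We construct inductively functions $Y$ on $L_j$ of the form (4), satisfying (5), such that **$(v,Y)$ embeds $L_j$ and $Q/\omega^2$ is nonconstant**.

On a continuous family of smoothly bounded closed discs, the normalized Riemann maps depend continuously on $b$ in $C^1$ (Ahlfors–Bers; see [AF2, Proposition 2.1]). If $\zeta$ is a holomorphic embedding of such a disc, normalized by $d\zeta(\xi)=1$ at a point, then $\omega=R\,d\zeta$ gives $Y=R\zeta+O(1/R)$ in $C^1$. This is an embedding in $\mathbb C$ for large $R$.

To start the induction, apply this on $L_1$ to a multiple of $\zeta=(1+\delta-\zeta_0)^{-1}$, where $\zeta_0$ is the Riemann map. We have
$$Q/d\zeta^2=(1+\delta-\zeta_0)^4\,Q/d\zeta_0^2.$$
For $\delta=0$, the right side vanishes at a boundary point but not identically. It is therefore nonconstant for small $\delta>0$.

For the inductive step, let $bK\cup\gamma\cup bL_{j+1}$ be the given skeleton. The nonsimple points of $v|_{L_{j+1}}$ outside $K$ form a compact subset of the cells, upper semicontinuous in $b$. Enclose it in a union $D$ of closed discs, one in each cell.

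Keep $Y$ on $K$ and define it on each disc as above. Add constants so that the images of the discs are disjoint from one another and from $Y(K)$. Then $(v,Y)$ embeds $K\cup D$, and every other point of $L_{j+1}$ is simple for $v|_{L_{j+1}}$. It thus suffices to approximate $Y$ in $C^1(K\cup D)$ by a function on $L_{j+1}$ satisfying (4) and (5).

Join each component of $bK\setminus\gamma$ to the disc in the adjacent cell by an arc in that cell. Choose these *connecting arcs* disjoint, and let $E$ be their union with $K\cup D$. Then $E$ is a Runge set and a deformation retract of $L_{j+1}$.

Choose $p_0\in\mathring K$ and loops at $p_0$ forming a basis of $H_1(K,\mathbb Z)$. For each connecting arc, choose also a path from $p_0$ through that arc to a chosen centre of its disc. We arrange that the parts in $K$ of all these curves $C$ meet only at $p_0$ and have Runge union.

Write $\omega=e^\varphi\eta$ on $K\cup D$. For functions $\psi$ on $E$, define
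$$\Pi(\psi)=\Big(\int_Ce^{\psi}\eta,\ -\int_Ce^{-\psi}Q/\eta\Big)_C\in\mathbb C^m .$$
Choose a continuous target value $\Pi_0$ as follows. On the loops, and on the difference of two paths ending in the same disc, impose (5). On each path, require that the first integral plus the conjugate of the second equal $Y(\text{centre})-Y(p_0)$. These requirements are compatible by the second equation in (5).

The differential at $\varphi$ of the part of $\Pi$ contributed by $K$ is
$$h\longmapsto\Big(\int_{C\cap K}h\omega,\ -\int_{C\cap K}h\omega^*\Big)_C .$$
It is surjective on continuous functions on the curves, because $\omega^*/\omega$ is nonconstant on every arc. By Mergelyan's theorem and Lemma 2.2, there are holomorphic functions $h_1,\dots,h_m$ on $L_{j+1}$ whose images form a matrix within $1/8$ of the identity. Choose $\rho>0$ so small that the contribution of $K$ to
$$a\longmapsto\Pi\Big(\varphi+\sum a_lh_l\Big)$$
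has derivative within $1/4$ of the identity for $|a|\le\rho$.

Each path contains its own connecting arc, on which $Q\not\equiv0$. Lemma 2.4 therefore extends $\varphi$ continuously to $E$ with $|\Pi(\varphi)-\Pi_0|<\rho/4$. Next multiply each $h_l|_E$ by a cutoff equal to $1$ on $K$ and vanishing beyond very short initial pieces of the connecting arcs. Finally, approximate $\varphi$ and these functions uniformly on $E$ by holomorphic functions $\tilde\varphi,\tilde h_l$ on $L_{j+1}$, again using Mergelyan's theorem and Lemma 2.2.

If the pieces are short and the approximations close, the map
$$a\longmapsto\Pi\Big(\tilde\varphi+\sum a_l\tilde h_l\Big)-\Pi_0$$
has derivative within $1/2$ of the identity on $|a|\le\rho$, and its value at $0$ has norm less than $\rho/2$. By the contraction principle, it has a unique zero $a$ in this ball, and $a$ is continuous in $b$.

The form $\exp(\tilde\varphi+\sum a_l\tilde h_l)\,\eta$ satisfies (5) on $L_{j+1}$. The corresponding function (4), normalized at $p_0$, agrees with $Y$ at the centres of the discs. For small $\rho$ and close approximations, it is therefore as close to $Y$ in $C^1(K\cup D)$ as desired. Nonconstancy of $Q/\omega^2$ is preserved, and the induction is complete.

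Since $K\supset L_{j-1}$, sufficiently close approximations give a continuous limit family $Y$ on $X$ for which $(v,Y)$ embeds every $L_j$. This proves Proposition 3.3 and completes the proof of Theorem 1.1. ∎
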